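\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\UU}{\mathcal U}

\title{\bf The thrifty mint: greedy sum-free sets\\ that never become periodic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take a finite sum-free set of positive integers, and keep adjoining the
smallest larger integer that is not a sum of two numbers already present.
A question of Dickson and Cameron asks if the resulting set must be
ultimately periodic. We show that it need not be, and that it can even have
density zero: for every rational $\beta$ with $1/2\le\beta<1$ there is such a
set with $\Theta(x^\beta)$ elements up to $x$. We also determine exactly which
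patterns can occur in these sets along a residue class. The Tribonacci word
occurs, the density can be irrational, and periodicity is undecidable.

\bigskip\noindent\textbf{Keywords:} sum-free set, greedy algorithm,
$0$-additive sequence, Tribonacci word, language equations
\end{abstract}

\section{The thrifty mint}\label{Sec1}

A new mint inherits a few denominations of coins, none of which can be changed
for two coins. It considers the larger amounts one at a time, and strikes a new
denomination whenever an amount cannot be paid with two existing coins. If it
inherits only a coin of value $1$, it issues the odd numbers. If it inherits
only a coin of value $2$, the denominations are
\[
2,\ 3,\ 7,\ 8,\ 12,\ 13,\ 17,\ 18,\ 22,\ 23,\ \ldots\,.
\]
In both cases the mint soon falls into a routine. Must it always do so?

A set $S$ of positive integers is \emph{sum-free} if $x+y=z$ has no solution in
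$S$, even with $x=y$. We call a sum-free set \emph{greedy} if every
sufficiently large integer outside $S$ is a sum of two elements of $S$. By
induction, these are exactly the sets that the mint can produce from a finite
sum-free \emph{base}. The question is whether every greedy sum-free set is
ultimately periodic.

Our main theorem, Theorem~\ref{ThMain}, says that for every rational
$\beta\in[1/2,1)$ some greedy sum-free set has $\Theta(x^\beta)$ elements up
to $x$. Such a set is infinite and has density zero, so it is not ultimately
periodic. No smaller exponent is possible.

We take the theme of self-similarity from the analysis of greedy queens on a spiral by Dekking,
Shallit and Sloane \cite{DSS}. They treat four greedily defined sequences as
one self-similar family, in which complementation and addition turn known
initial segments into longer ones. Here we first
choose a self-similar family that regenerates itself under complementation and
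addition, and then build a base that makes the greedy algorithm carry out the
regeneration.

Section~\ref{SecFam} supplies the families, and Section~\ref{SecNet} places
them in residue classes. The remaining classes must then be kept under control.
Section~\ref{SecDense} does this with a few full arithmetic progressions. This
gives a description of all the patterns that occur along residue classes
(Theorem~\ref{ThSec}), a greedy set of irrational density
(Corollary~\ref{CorTrib}), and the undecidability of periodicity
(Corollary~\ref{CorUnd}). For density zero no full progression can be used.
Section~\ref{SecShield} constructs a thin substitute, and
Section~\ref{SecMain} completes the proof of the main theorem.

\vspace*{+.1in}
\noindent{\bf Historical remarks.}
Guy \cite[E32]{Guy} traces the question to Dickson \cite{Dic}. Cameron
\cite{Cam} encoded each sum-free set by the binary sequence recording which of
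the available integers it accepts, and asked whether an ultimately periodic code
forces an ultimately periodic set. A greedy set has a code ending in
$111\cdots$, so our examples answer this question too.

Calkin, Finch and Flowers \cite{CF,CFF} gathered numerical evidence of
aperiodicity for certain small bases. Calkin and Erd\H{o}s \cite{CE} showed
that a natural class of aperiodic sum-free sets contains no greedy one. There is
also a version in which only sums of distinct terms are excluded, giving the
$0$-additive sequences \cite{Fin}. Our examples serve for that version as well,
since their large non-members are sums of two distinct members.

Erd\H{o}s and Graham \cite{EG} state the problem for an arbitrary finite base.
We recall that a counterexample to this form was announced online in 2026, by
Z.~Li. We have not been able to consult it, and describe it from memory. Its
base begins $1,2,3$, and so is not sum-free. A pattern repeating at scale $8$
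occupies three classes modulo $49$, and a periodic ``shield'' takes care of the
others, so that the set has positive lower density. We owe the idea of a shield,
and the word, to that construction, but use no result from it.

Equations between sets of integers have been studied in formal language theory,
notably by Leiss \cite{Lei}, Je\.z \cite{Jez}, and Je\.z and Okhotin
\cite{JO10,JO11}. Our families are a form of Okhotin's Boolean grammars
\cite{Okh04} over one letter. Specific borrowings are noted where they occur.

\vspace*{+.1in}
\noindent{\bf Notation.}
$\PP$ denotes the positive integers, and intervals are intervals of integers
where appropriate. We write $X+Y=\{x+y:x\in X,\,y\in Y\}$ and
$mX+c=\{mx+c:x\in X\}$. The number of elements of $X$ up to $x$ is $X(x)$, and
$X\doteq Y$ means that $X$ and $Y$ differ by a finite set. A \emph{Boolean
combination} of sets is formed by unions, intersections and complements in $\PP$.


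\section{Self-generating families}\label{SecFam}

Fix a set $\UU\subseteq\PP$, the \emph{universe}. A finite family
$X_1,\ldots,X_r$ of subsets of $\UU$ is \emph{self-generating in $\UU$} if each
member satisfies a \emph{rule}
\begin{equation}\label{EqRule}
X_i~\doteq~\UU\cap(\text{a Boolean combination of the sets }X_j+X_k).
\end{equation}
When no universe is mentioned, it is $\PP$. Any finite subset of $\UU$ may be
added to such a family, and so may the intersection of $\UU$ with any Boolean
combination of members.

The first example is essentially due to Leiss \cite{Lei}. For $i\in\ZZ/3\ZZ$ let
\[
U_i=\{1\}\cup\bigcup_{j\ge1,\ j\equiv i\ (\mathrm{mod}\ 3)}[2^j-1,\ 2^{j+1}-1].
\]
The sums whose larger term lies in the interval with index $j$ fill
$[2^j,2^{j+2}-2]$. The gap that follows is the interval with index $j+2$. Hence
\begin{equation}\label{EqLeiss}
U_{i+2}~\doteq~\PP\setminus(U_i+U_i),
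\end{equation}
with agreement from $3$ on (Table~\ref{TabU}). None of these sets has a density.

\begin{table}[htb]
\caption{The gaps in each sumset form the set in the next row, cyclically.}
\label{TabU}
\[
\begin{array}{|c|l|l|}
\hline
i & U_i & U_i+U_i\\
\hline
1 & [1,3],\ [15,31],\ [127,255],\ \ldots & [2,6],\ [16,62],\ [128,510],\ \ldots\\
0 & 1,\ [7,15],\ [63,127],\ \ldots & 2,\ [8,30],\ [64,254],\ \ldots\\
2 & 1,\ [3,7],\ [31,63],\ \ldots & 2,\ [4,14],\ [32,126],\ \ldots\\
\hline
\end{array}
\]
\end{table}

\subsection{Splitting the binary digits}

Let $r\ge2$, and let $R$ be a nonempty proper subset of $\ZZ/r\ZZ$. Let $A$
consist of the positive integers whose binary $1$'s all occur at positions lying
in $R$ modulo $r$. Let $B$ consist of those with no $1$ at such a position.
Separating the digits of a number gives the classical identity
\begin{equation}\label{EqAB}
A+B=\PP\setminus(A\cup B).
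\end{equation}
So $A+B$ determines $A\cup B$. We must also be able to tell $A$ from $B$.

\begin{lemma}\label{LemAB}
The sets $A$ and $B$ belong to a family that is self-generating in
$\UU=A\cup B$.
\end{lemma}

\begin{proof}
For $\rho\in\ZZ/r\ZZ$ let $P_\rho=\{2^j:j\ge0,\ j\equiv\rho \pmod r\}$, and let
$W_\rho$ be the set of sums of two distinct elements of $P_\rho$. Let $P$ be the
set of all powers of $2$, and $P_A=P\cap A$. The family consists of $\{1\}$, the
$P_\rho$, the $W_\rho$, $P_A$, $A$ and $B$. All of these lie in $\UU$.

Put $V_\rho=(W_{\rho-1}+W_{\rho-1})\cup(\{1\}+P_0)$. The even elements of
$W_\rho$ lie in $2W_{\rho-1}$ and the odd ones lie in $\{1\}+P_0$, so
$W_\rho\subseteq V_\rho$. When two elements of $W_{\rho-1}$ are added, every
carry lands on an empty position, because $r\ge2$. Their sum therefore has at
least two binary $1$'s, and $V_\rho\cap P=\{2\}$. Since
$P_\rho+P_\rho=W_\rho\cup2P_\rho$, we obtain the rules
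\[
W_\rho\doteq(P_\rho+P_\rho)\cap V_\rho,\qquad
P_{\rho+1}\doteq(P_\rho+P_\rho)\setminus V_\rho .
\]
Taking unions expresses $P$ and $P_A$ in the form \eqref{EqRule}.

Clearly $A\setminus P\subseteq P_A+A$. Adding a power of $2$ to $a\in A$ creates
exactly one new binary $1$, and all other $1$'s of the sum are $1$'s of $a$. So
if the sum lies in $B$, it is a power of $2$. Hence
\[
A=P_A\cup\bigl((\UU\cap(P_A+A))\setminus P\bigr),\qquad B=\UU\setminus A,
\]
which gives the remaining rules.
\end{proof}

\subsection{Fixed points of morphisms}

The Tribonacci word $abacaba\cdots$, which governs the queens in \cite{DSS}, is
the fixed point of the primitive morphism $a\to ab$, $b\to ac$, $c\to a$. The
next lemma applies to it. The device of intersecting two sumsets in order to
discard unwanted sums is due to Je\.z \cite{Jez}, who used it for integer bases.

\begin{lemma}\label{LemMorph}
Let $w=w_1w_2\cdots$ be a fixed point of a primitive morphism $\sigma$ on at
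least two letters, and let $b$ be a letter. Then $\{n:w_n=b\}$ belongs to a
self-generating family.
\end{lemma}

\begin{proof}
By the Perron--Frobenius theorem, $|\sigma^k(a)|\sim\kappa\mu(a)\lambda^k$ for
each letter $a$, where $\lambda>1$, $\kappa>0$ and $0<\mu(a)\le1$. Extend the
\emph{weight} $\mu$ additively to words, so that
$\mu(\sigma(v))=\lambda\mu(v)$. After replacing $\sigma$ by a power, we may
assume that $\lambda\ge100$, and that
$|\sigma^k(v)|/(\kappa\mu(v)\lambda^k)$ lies between $0.99$ and $1.01$ for all
$k\ge1$ and all nonempty $v$.

Let $D_k(a)$ be the set of positions of $b$ in $\sigma^k(a)$, and put
$D_k(*)=\{0\}$ for an extra symbol $*$. Define
\[
X(v,a)=\bigcup_{k\ge1}\bigl(|\sigma^k(v)|+D_k(a)\bigr),
\]
where $a$ is a letter or $*$, and $200\le\mu(v)\le1001\lambda$. There are
finitely many such sets. The $k$th piece of the union lies between $0.99$ and
$1.02$ times $\kappa\mu(v)\lambda^k$.

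Suppose first that $t=\mu(v)\ge1000$. For $\rho=1/4$ and $\rho=1/2$, factor
$v=u_\rho u'_\rho$ with $|\mu(u_\rho)-\rho t|\le1$. Both factors have weight at
least $200$. In the sumset $X(u_\rho,*)+X(u'_\rho,a)$, pieces with equal indices
contribute exactly $X(v,a)$. Now take a sum from pieces with unequal indices,
the larger being $k$. After division by $\kappa t\lambda^k$ it is within $0.05$
of $\rho$ or of $1-\rho$. As $\lambda\ge100$, no number arises in this way for
both values of $\rho$. Therefore
\begin{equation}\label{EqSplit}
X(v,a)=\bigcap_{\rho\in\{1/4,1/2\}}\bigl(X(u_\rho,*)+X(u'_\rho,a)\bigr).
\end{equation}

Next suppose that $\mu(v)<1000$. Shifting the index $k$ by one gives
\[
X(v,*)\doteq X(\sigma(v),*),\qquad
X(v,a)\doteq\bigcup_{i=1}^{j}X(\sigma(v)a_1\cdots a_{i-1},\,a_i),
\]
where $\sigma(a)=a_1\cdots a_j$. The words on the right have weights between
$1000$ and $1001\lambda$, so \eqref{EqSplit} applies to them. Thus the sets
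$X(v,a)$ form a self-generating family.

Finally let $p$ be a prefix of $w$ with $1000\le\mu(p)<1001$. Every position
beyond $|\sigma(p)|$ lies in $(|\sigma^k(p)|,|\sigma^{k+1}(p)|]$ for some
$k\ge1$. Since $w=\sigma^k(w)$,
\[
\{n:w_n=b\}~\doteq\bigcup_{|p|\le j<|\sigma(p)|}X(w_1\cdots w_j,\,w_{j+1}).
\qedhere
\]
\end{proof}


\section{Networks}\label{SecNet}

\subsection{Breaking the rules into steps}

The greedy algorithm can do only one thing, namely accept what has not been
excluded. We therefore break the rules \eqref{EqRule} into steps of this kind.

A \emph{network} in $\UU$ has finitely many nodes. Each node $v$ has a
\emph{content} $T_v\subseteq\UU$, an integer \emph{phase} $t_v\in[-400,620)$, and
a set of other nodes as \emph{inputs}. A node is either a gate or an adder, and
some gates are designated \emph{sources}.
\begin{itemize}
\item A \emph{gate} $v$ has any number of inputs, each of phase $t_v-2$ or
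$t_v-3$. We let $Z_v$ be the union of their contents.
\item An \emph{adder} $v$ has phase $-400$, and its inputs are two distinct
sources. We let $Z_v$ be the sum of their contents. Different adders have
different pairs of inputs.
\item A source has phase $-200$. It has one input, which is a gate, and it is an
input of adders only.
\end{itemize}
Every node is required to satisfy
\begin{equation}\label{EqNode}
T_v\cap Z_v=\emptyset,\qquad T_v\doteq\UU\setminus Z_v .
\end{equation}
An \emph{output} is a gate that is neither a source nor an input of any node.

\begin{lemma}\label{LemNet}
If $X_1,\ldots,X_r$ is self-generating in $\UU$, there is a network in $\UU$ in
which each $X_i$ is the content of a source, and different sources have different
inputs. For each $i$ and each phase in $[-380,620)$, we may include any number of
outputs $h$ of that phase with $T_h\subseteq X_i$ and $T_h\doteq X_i$.
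\end{lemma}

\begin{proof}
Take two sources with content $X_i$ for each $i$, and an adder for each pair of
sources. For the moment, every node other than a source is given the content
$\UU\setminus Z_v$.

We have $8=2+2+2+2=2+3+3$ and $9=2+2+2+3=3+3+3$. By appending $2$'s, we see that
a chain of one-input gates can raise the phase by any amount $\ge8$, and can
either preserve a content or complement it in $\UU$, as we please. So all the
sets $\UU\cap(X_j+X_k)$ and $\UU\setminus(X_j+X_k)$ are available at phase
$-392$.

Write the right side of \eqref{EqRule} as a union of intersections of these sets.
Each intersection is the content of a gate of phase $-390$, whose inputs carry
the complementary sets. One further gate, of phase $-388$, then has content
$\doteq\UU\setminus X_i$. From it run a separate complementing chain to each
source for $X_i$, and to each desired output.

Only finite corrections remain. Delete the elements of $X_i$ from the content of
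the gate preceding each of these sources, and intersect the content of each of
these outputs with $X_i$. Now \eqref{EqNode} holds everywhere.
\end{proof}

If the rules \eqref{EqRule} hold exactly from $n_0$ on, then so do all the
relations $\doteq$ in this proof.

\subsection{Placing the nodes in residue classes}\label{SecPlace}

Number the gates $1,2,\ldots$, and give gate $i$ the \emph{code}
$\gamma_i=12\cdot100^i+\rho_i$, where $\rho_i\in[0,11]$ may be chosen freely. The
code of an adder is the sum of the codes of its inputs. Let $L$ be any multiple
of $12$ with $L\ge100\max\gamma_i$, and put $M=1000L$. For the rest of the paper,
congruences with no stated modulus are modulo $M$. The \emph{offset} of a node is
\[
c_v=Lt_v+(\text{the code of }v),
\]
and $C$ is the set of offsets. We shall use the following fact repeatedly.
\begin{quote}
$(*)$ If a signed sum of at most six offsets is $\equiv0$, then each $\gamma_i$
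occurs in it with total coefficient zero.
\end{quote}
Indeed, reduction modulo $L$ leaves a signed sum of at most twelve of the
$\gamma_i$. This is less than $L$ in absolute value, so it is zero, and $(*)$
follows because $\gamma_{i+1}>12\gamma_i$. In particular the offsets are
pairwise incongruent and none is $\equiv0$. Note also that if a gate is not a
source, its code occurs in no offset except its own.

If $v$ is an input of a gate $w$, we call the integer $c_w-c_v$ a \emph{wire}.

\begin{lemma}\label{LemOff}
\begin{itemize}
\item[(a)] If $c_u+c_v\equiv c_w$, then $w$ is the adder with inputs $u,v$, and
$c_u+c_v=c_w$.
\item[(b)] If $v$ is an input of the gate $w$ and $c_u+(c_w-c_v)\equiv c_{u'}$,
then $u=v$ and $u'=w$.
\item[(c)] If $g$ is congruent to no offset, then there are at most two outputs
$h$ for which $g-c_h$ is congruent to a difference of two offsets.
\end{itemize}
\end{lemma}

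\begin{proof}
Part (a) follows from $(*)$ and the phases of sources and adders.

For (b), first let $v$ be a gate. It is not a source, so its code can cancel only
if $u=v$. If instead $v$ is an adder, then $w$ is not a source, and the code of
$w$ can cancel only if $u'=w$. Either equality implies the other.

For (c), suppose that $g\equiv c_{h_i}+c_{u_i}-c_{v_i}$ for three distinct
outputs $h_1,h_2,h_3$. The hypothesis on $g$ gives $v_i\ne h_i$, so the code of
$h_i$ has a positive coefficient in the $i$th expression. By $(*)$ the three
expressions have the same coefficients. But the first has positive coefficients
on at most two outputs.
\end{proof}

All the sets we build have the form
\begin{equation}\label{EqForm}
S=\Sigma\ \cup\ \bigcup_{k\in K}(MT_k+k),
\end{equation}
where $K$ is a finite set of pairwise incongruent integers $\ge-400L$, each
$T_k\subseteq\PP$, and $\Sigma\subseteq[1.9L,3.1L]$. We call the elements of
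$\Sigma$ \emph{seeds}, and the sets $MT_k+k$ \emph{tracks}. All track elements
are at least $600L$. So a sum of two seeds is never in $S$, and a sum involving a
track element is never a seed. To prove that $S$ is sum-free, it suffices to
check that a track element plus an element of $S$ is never a track element.

\begin{lemma}\label{LemCore}
Let $S_0$ consist of the tracks $MT_v+c_v$, with the wires as seeds. Then $S_0$
is sum-free. For each node $v$ and all large $x\in\UU\setminus T_v$, the number
$Mx+c_v$ is a sum of two distinct elements of $S_0$.
\end{lemma}

\begin{proof}
All codes lie in $[0,L/50]$, so the wires have the size required of seeds.
Consider the sums of a track element and an element of $S_0$. By
Lemma~\ref{LemOff}(a,b), those congruent to $c_v$ are exactly the elements of
$MZ_v+c_v$, and their summands are distinct. Now apply \eqref{EqNode}.
\end{proof}

We represent residues by the interval $J=[-378L,622L)$, and call $g\in J$
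\emph{free} if it is congruent to no offset. Put
$t(g)=\lfloor g/L\rfloor-2\in[-380,620)$. If $h$ is an output of phase $t(g)$,
then $g-c_h$ has the size required of a seed.


\section{Patterns along a residue class}\label{SecDense}

A \emph{section} of $S$ is a set $\{n\in\PP:mn+c\in S\}$, where $|c|<m$.

\begin{theorem}\label{ThSec}
A set $X\subseteq\PP$ is a section of a greedy sum-free set $S$ if and only if it
belongs to a self-generating family. In that case $S$ can be chosen so that
\begin{equation}\label{EqCount}
S(x)=\alpha x+X(x/M)+O(1)
\end{equation}
for some rational $\alpha$ and some positive integer $M$.
\end{theorem}

\begin{proof}
Suppose that $X$ belongs to a self-generating family, and take the network of
Lemma~\ref{LemNet}, with $\UU=\PP$. We enlarge it in two ways, giving each new
gate $v$ the content $\PP\setminus Z_v$.

First, pair each source with its input. Pair every other node with a new gate
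having that node as its only input. The contents in each pair are complementary
up to a finite set. Attach one more gate to the input of a source for $X$. Its
content is $\doteq X$.

Second, add three outputs of each phase in $[-380,620)$, with no inputs and hence
with content $\PP$.

For each free $g$, Lemma~\ref{LemOff}(c) lets us choose one of these three
outputs $h$ of phase $t(g)$ such that $g-c_h$ is not congruent to a difference of
offsets. Let $S$ be obtained from $S_0$ by adding all these seeds $g-c_h$. The
sum of such a seed and a track element is not congruent to an offset, so $S$ is
sum-free. Every $Mx+g$ with $g$ free and $x\ge1$ equals $(Mx+c_h)+(g-c_h)$.
Lemma~\ref{LemCore} deals with the other classes, so $S$ is greedy. The track of
a source exhibits $X$ as a section, and counting the tracks in pairs gives
\eqref{EqCount}.

Conversely, let $S$ be greedy, fix $m$, and put
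$Y_\rho=\{n\in\PP:mn+\rho\in S\}$ for $0\le\rho<m$. For large $n$, we have
$n\notin Y_\rho$ if and only if $mn+\rho\in S+S$. This happens if and only if $n$
lies in one of the following sets:
\[
\begin{array}{ll}
Y_i+Y_j\quad(i+j=\rho), & Y_i+(Y_j+1)\quad(i+j=\rho+m),\\[2pt]
Y_{\rho-s}\quad(s\in S,\ s\le\rho),\qquad &
Y_{\rho-s+m}+\{1\}\quad(s\in S,\ \rho<s<m).
\end{array}
\]
The terms $Y_{\rho-s}$ can be eliminated by induction on $\rho$. Hence $\{1\}$,
the $Y_\rho$ and the $Y_\rho+1$ form a self-generating family. Every section with
modulus $m$ differs from a member by a finite set, and so can be added to the
family.
\end{proof}

\begin{corollary}\label{CorTrib}
The positions of any letter in a fixed point of a primitive morphism form a
section of a greedy sum-free set. There is a greedy sum-free set whose density is
a cubic irrational, and there is one with no density.
\end{corollary}

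\begin{proof}
The first assertion follows from Lemma~\ref{LemMorph}. For the second, apply
\eqref{EqCount} to the positions of $a$ in the Tribonacci word. These have
density $1/\psi$, where $\psi$ is the real root of $x^3=x^2+x+1$
(see \cite{DSS}). For the third, take $X=U_0$ and use \eqref{EqLeiss}.
\end{proof}

The next corollary uses two results of Je\.z and Okhotin. A \emph{conjunctive
system} defines sets $X_1,\ldots,X_r\subseteq\PP$ recursively. It specifies which
of them contain $1$, and gives rules \eqref{EqRule} with $\UU=\PP$ that use only
unions and intersections and hold exactly from $2$ on. This is a one-letter
conjunctive grammar in the binary normal form of \cite{Okh01}. It is undecidable,
given such a system, whether $X_1$ is empty \cite{JO10}. There is also a fixed
system for which deciding whether $n\in X_1$, with $n$ written in binary, is
EXPTIME-complete \cite{JO11}.

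\begin{corollary}\label{CorUnd}
No algorithm decides whether a given finite sum-free base generates an ultimately
periodic set. There is a fixed greedy sum-free set whose membership problem is
EXPTIME-complete.
\end{corollary}

\begin{proof}
Given a conjunctive system, adjoin $U_0,U_1,U_2$ with their rules. Let
$z=\min X_1$, or $z=\infty$ if $X_1$ is empty. Replace each member $Y$ by
$Y'=Y\cap[1,z]$, and then adjoin $\PP$. We have $n>z$ exactly when
$n\in X_1'+\PP$. So for $n\ge3$, we have $n\in Y'$ if and only if
$n\notin X_1'+\PP$ and $n$ satisfies the old rule for $Y$, applied to the primed
sets. Thus the new family is self-generating, with rules that can be written down
without knowing $z$.

Build $S$ from this family as in Theorem~\ref{ThSec}. Since the rules are exact
from $3$ on, every integer above $4M$ that is outside $S$ lies in $S+S$. Also $S$
meets $(4M,5M]$, because some track has content $\PP$. Hence $S$ is generated by
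the base $S\cap[1,5M]$, which can be computed from the given system.

If $X_1$ is nonempty, every content is finite or cofinite, and $S$ is ultimately
periodic. If $X_1$ is empty, $U_0$ is a section of $S$, and $S$ is not ultimately
periodic. This proves the first assertion.

For the second, Theorem~\ref{ThSec} transfers the hardness of $X_1$ to $S$. The
greedy algorithm itself decides whether $n\in S$ in time polynomial in $n$.
\end{proof}


\section{A thin shield}\label{SecShield}

The sets just constructed contain whole arithmetic progressions. To do without
them, we shall place copies of the sets $A$ and $B$ in many residue classes, so
that by \eqref{EqAB} their sums cover all but a thin part of every class. These
copies must not interfere with each other or with the network. The following
lemma chooses their classes.

\begin{lemma}\label{LemShield}
Fix a network and its codes. For every sufficiently large multiple $L$ of $12$
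there are disjoint subsets $E_A,E_B$ of $I=[-210L,320L]$, with union $E$, such
that:
\begin{itemize}
\item[(S1)] $E_A+E_B$ contains every offset and every free $g\in J$.
\item[(S2)] If $e,e'\in E$ and $e+e'\equiv k$ for some $k\in C\cup E$, then
$e+e'=k$, and one of $e,e'$ is in $E_A$ and the other in $E_B$.
\item[(S3)] No difference of two elements of $E$ is congruent to $6$ modulo $12$.
\item[(S4)] No element of $E$, and no difference of two distinct elements of $E$,
is congruent to a signed sum of at most four offsets.
\end{itemize}
\end{lemma}

\begin{proof}
We first construct two periodic sets, and then thin them at random.

Let $D=\{0,1,2,4,5,9\}\subseteq\ZZ/12\ZZ$, a known example of a set with more
sums than differences. By inspection, $D+D=\ZZ/12\ZZ$ and $6\notin D-D$.

Let $G=\{1,10,100,1000\}$. For a modulus $q>3000$, let $G'$ be the complement of
$G+G$ in $\ZZ/q\ZZ$. Then $G\subseteq G'$. Moreover $G+G'=\ZZ/q\ZZ$. For if a
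residue were missed, then for each $x\in G$ it would be a sum of three elements
of $G$, one of them $x$. But such a sum determines its three summands, and $G$
has four elements.

Take the coprime moduli $12$, $q_1=10007$ and $q_2=10009$, and define
\begin{align*}
E_A^*&=\{n\in\ZZ:\ n\bmod12\in D,\ \ n\bmod q_1\in G,\ \ n\bmod q_2\in G'\},\\
E_B^*&=\{n\in\ZZ:\ n\bmod12\in D,\ \ n\bmod q_1\in G',\ \ n\bmod q_2\in G\}.
\end{align*}
By the Chinese remainder theorem, $E_A^*+E_B^*=\ZZ$. Reducing modulo $q_1$ or
$q_2$ shows that neither $E_A^*+E_A^*$ nor $E_B^*+E_B^*$ meets
$E_A^*\cup E_B^*$. For $e,e',k\in I$ we have $|e+e'-k|\le850L<M$, so
$e+e'\equiv k$ implies $e+e'=k$. Hence any subsets of $E_A^*\cap I$ and
$E_B^*\cap I$ satisfy (S3), and also satisfy (S2) for $k\in E$.

Let $F$ be the set of residues of signed sums of at most four offsets. It is
symmetric, it contains $0$, and its size is bounded independently of $L$. Form a
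graph whose vertex set is the disjoint union of two \emph{sides}, $E_A^*\cap I$
and $E_B^*\cap I$. Omit the boundedly many vertices $x$ for which the residue of
$x$ is in $F$, or $2x$ is congruent to an offset. Join distinct vertices $x,y$ in
either of two cases:
\begin{itemize}
\item the residue of $x-y$ is in $F$;
\item $x+y\equiv c$ for some $c\in C$, unless $x+y=c$ and $x,y$ are on opposite
sides.
\end{itemize}
The degrees are bounded by a number $\Delta$ independent of $L$. The two sides of
any independent set are disjoint sets of integers satisfying (S2)--(S4).

Mark each vertex independently with probability $1/2$, and keep the marked
vertices that have no marked neighbor. They form an independent set. It remains
to show that (S1) holds with positive probability.

Let $g$ be an offset or a free element of $J$. Then $-400L\le g<622L$, so
$I\cap(g-I)$ has length at least $18L$. By periodicity there are $\Omega(L)$
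pairs of vertices $x,y$ on opposite sides with $x+y=g$. None of these pairs is
joined under the second case, and only boundedly many are joined under the first.
Each vertex is in at most one pair and the degrees are bounded, so we can select
$\Omega(L)$ unjoined pairs whose closed neighborhoods are disjoint from pair to
pair. Each of these pairs is kept with probability at least $2^{-2\Delta-2}$,
independently of the others. So $g$ is missed with probability $e^{-\Omega(L)}$,
uniformly in $g$. There are only $O(L)$ values of $g$, and for large $L$ the
union bound completes the proof.
\end{proof}


\section{The main theorem}\label{SecMain}

\begin{theorem}\label{ThMain}
For every rational $\beta$ with $1/2\le\beta<1$, there is a greedy sum-free set
$S$ with $S(x)=\Theta(x^\beta)$.
\end{theorem}

\begin{proof}
Choose $r$ and $R$ in Section~\ref{SecFam} with $|R|/r=\beta$, and let
$\UU=A\cup B$. Counting digits gives $A(x)=\Theta(x^\beta)$ and
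$B(x)=\Theta(x^{1-\beta})$.

Apply Lemma~\ref{LemNet} to the family of Lemma~\ref{LemAB}. For each
$Y\in\{A,B\}$ and each phase in $[-380,620)$, include $72$ outputs $h$ with
$T_h\subseteq Y$ and $T_h\doteq Y$. Choose the codes so that six of these $72$
lie in each class modulo $12$. Now take $L$, $E_A$ and $E_B$ from
Lemma~\ref{LemShield}. Add to the set $S_0$ of Lemma~\ref{LemCore} the tracks
\[
MA+e\quad(e\in E_A),\qquad MB+e\quad(e\in E_B).
\]
Put $K=C\cup E$. By (S4), the elements of $E$ are free elements of $J$, so the
elements of $K$ are pairwise incongruent.

The rest of the proof has three parts. We choose the remaining seeds, check that
the resulting set is sum-free, and check that it is greedy.

\medskip
\emph{The seeds.} Let $Y\in\{A,B\}$, and let $g\in J$ be free with
$g\notin E_Y$. There are six outputs $h$ for $Y$ with phase $t(g)$ and
$g-c_h\equiv6\pmod{12}$. We claim that one of them has the following property:
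\begin{equation}\label{EqGood}
\text{if }k,k'\in K\text{ and }k+(g-c_h)\equiv k',\text{ then }k=c_h .
\end{equation}
We count the outputs for which this fails, according to where $k$ and $k'$ lie.
\begin{itemize}
\item The case $k,k'\in E$ is excluded by (S3), since $12$ divides $M$.
\item The case $k,k'\in C$ occurs for at most two outputs, by
Lemma~\ref{LemOff}(c).
\item Suppose that the case $k\in C$, $k'\in E$ occurs for distinct outputs
$h_1,h_2$. Then $e_i\equiv g+c_{u_i}-c_{h_i}$, with $e_i\in E$ and $u_i\ne h_i$.
By (S4), $e_1=e_2$, so $c_{u_1}+c_{h_2}\equiv c_{u_2}+c_{h_1}$. By $(*)$ this
forces $u_1=h_1$, a contradiction. So this case occurs for at most one output.
\item Suppose that the case $k\in E$, $k'\in C$ occurs for distinct outputs
$h_1,h_2,h_3$. Then $e_i\equiv c_{u_i}+c_{h_i}-g$ with $e_i\in E$, and again the
$e_i$ are equal. By $(*)$, the codes of all three outputs occur in
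$c_{u_1}+c_{h_1}$, which is impossible. So this case occurs for at most two
outputs.
\end{itemize}
At most five outputs fail, and the claim follows. For each such pair $(Y,g)$,
adjoin one seed $g-c_h$ satisfying \eqref{EqGood}. This completes the definition
of $S$, which has the form \eqref{EqForm}. The content of every track lies in
$\UU$, and some track has content $A$. Hence $S(x)=\Theta(x^\beta)$.

\medskip
\emph{$S$ is sum-free.} Suppose first that two track elements add up to a third,
and let $k+k'\equiv k''$ be the corresponding relation in $K$. By
Lemma~\ref{LemCore}, the three classes are not all in $C$. If exactly one of them
is in $E$, we contradict (S4). If $k''$ and exactly one of $k,k'$ are in $E$,
then an offset is congruent to a difference of elements of $E$. As no offset is
$\equiv0$, this also contradicts (S4). Thus $k,k'\in E$. By (S2), the sum lies in
$M(A+B)+k''$. By \eqref{EqAB} this set misses $M\UU+k''$, and so misses the
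track.

Next suppose that a wire plus a track element is a track element. By
Lemma~\ref{LemCore}, at least one of the two tracks has its class in $E$. A wire
is a difference of two incongruent offsets, so again (S4) is contradicted.

Finally, suppose that the seed $g-c_h$ chosen for $(Y,g)$ takes a track element
to a track element. By \eqref{EqGood}, the first of these lies in $MT_h+c_h$, so
the second lies in $MY+g$. Since $g$ is free, there is a track in its class only
if $g\in E$. But $g\notin E_Y$, so the content of that track is the other one of
$A$ and $B$, which is disjoint from $Y$.

\medskip
\emph{$S$ is greedy.} Write a large integer $n\notin S$ as $Mx+g$, where $g$ is an
offset or a free element of $J$.

If $x\notin\UU$, then $x=a+b$ with $a\in A$ and $b\in B$, by \eqref{EqAB}. Also
$g=e+e'$ with $e\in E_A$ and $e'\in E_B$, by (S1). So $n=(Ma+e)+(Mb+e')$.

If $x\in\UU$ and $g$ is an offset, then Lemma~\ref{LemCore} applies.

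In the remaining case $g$ is free and $x\in Y$, where $Y$ is $A$ or $B$. Since
$n\notin S$, we have $g\notin E_Y$, so a seed $g-c_h$ was chosen for $(Y,g)$. As
$x$ is large, $x\in T_h$, and $n=(Mx+c_h)+(g-c_h)$.

In each case $n$ is a sum of two distinct elements of $S$.
\end{proof}

\noindent{\bf Remarks.}

\noindent(i) For any greedy set, $S\cup(S+S)$ is cofinite. Hence
$S(x)+\binom{S(x)+1}{2}\ge x-O(1)$, and $S(x)\ge(\sqrt2-o(1))\sqrt x$. The odd
numbers have exponent $1$. So a rational number is the growth exponent of a
greedy sum-free set if and only if it lies in $[1/2,1]$.

\noindent(ii) The sets of Theorem~\ref{ThMain} have unbounded gaps and contain no
infinite arithmetic progression. Thus two natural weakenings of ultimate
periodicity fail as well.

\noindent(iii) Our bases are very large, and the proofs say nothing about the
small examples that appear to be aperiodic, such as the set
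$\{1,3,8,20,26,\ldots\}$ mentioned in \cite{CE}. By Corollary~\ref{CorUnd}, there
is no general periodicity test that could be applied to them.


\end{document}
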